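\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\pD}{\mathrm{pD}}
\newcommand{\aD}{\mathrm{aD}}
\newcommand{\XpD}{\widehat{\mathrm{XpD}}_s}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimax Bounds for the Standardized Polar Depth\\ of Multivariate Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

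\begin{document}
\maketitle

\begin{abstract}
The polar depth was introduced by Cl\'emen\c{c}on, Fern\'andes, Mozharovskyi and Sabourin in order to rank multivariate extremes. Their main theorem bounds the error of a rank-based estimator of its marginally standardized version, when the angular measure has a bounded density and vanishes near the boundary of the orthant. We prove a bound for the same estimator that holds for every distribution with continuous margins. It involves the exact extrapolation bias and a single modulus of continuity, and has no logarithmic factor in the effective sample size $k$. In each fixed dimension $d$, the resulting rate is minimax optimal for every concave modulus. In particular, no estimator is uniformly consistent without some regularity. For bounded densities we also determine the role of the dimension: the error is of order $d^{3/4}/\sqrt k+d\,h$, where $h$ is the relative error on the margins at the test point, and this order is again minimax optimal.
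\end{abstract}

\tableofcontents

\section{Introduction}

A statistical depth, in the sense initiated by \cite{Tukey}, ranks the points of $\R^d$ from the most central to the most outlying. The empirical halfspace depth vanishes outside the convex hull of the data, so that ranking remote points calls for extrapolation. Extreme value theory (EVT) was used to this end in \cite{ELL,HE}, for vectors whose components share one tail index. The \emph{polar depth} of \cite{CFMS} replaces halfspaces with regions described by a radius and an angle. It can be combined with a standardization of the margins, which accommodates components with different tails.

The main result of \cite{CFMS}, Theorem~5.1, is a finite-sample guarantee for the extrapolated polar depth in this standardized setting. It leaves two questions open. The first concerns its scope. The angular measure must have a bounded density and must vanish near the boundary of the positive orthant. The latter condition fails for the logistic, Dirichlet and H\"usler--Reiss models, and under asymptotic independence. The second concerns its accuracy. The bound is of order $\log k/\sqrt k$, it grows quickly with $d$, and no lower bound accompanies it.

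In this paper we address both questions, keeping the estimator unchanged. The starting point is that ranks distort each coordinate by a multiplicative factor, and that multiplying the coordinates by constants maps a halfspace through the origin to another such halfspace. Measured in this way, the distortion does not deteriorate near the boundary. It does increase with the radius, but more slowly than the mass decreases, so that the contributions of dyadic shells can be summed.

\medskip
The results are arranged as follows. Section~\ref{sec:back} sets the notation and reviews earlier work. Section~\ref{sec:upper} contains a bound valid for all distributions with continuous margins (Theorem~\ref{thm:main}) and a refinement in the dimension for bounded densities (Theorem~\ref{thm:dim}). Minimax lower bounds are given in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists what remains open. All theorems are proved in the Appendix.

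\section{Background and Preliminaries}\label{sec:back}

Throughout, $d\ge2$, $\|\cdot\|$ is the Euclidean norm, $\theta(y)=y/\|y\|$ and $\one=(1,\dots,1)$. We write $\Sp$ for the part of the unit sphere in $[0,\infty)^d$ and $\sigma$ for the uniform \emph{probability} measure on $\Sp$. For $u\in\R^d$, set $H_u=\{y:\langle u,y\rangle\ge0\}$. The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise, while $c_d,C_d$ depend on $d$ only.

The data $X_1,\dots,X_n$ are independent copies of $X\sim P$, whose marginal distribution functions $F_j$ are continuous. Let $v_j=1/(1-F_j)$ and $v(x)=(v_j(x_j))_{j\le d}$, so that $V=v(X)$ has unit Pareto margins. We fix an integer $1\le k\le n/2$ and put $t=n/k$.

\subsection{The Standardized Polar Depth}

For $y\ne0$, a measure $\pi$ on $\R^d$ and a finite measure $\Psi$ on $\Sp$, the polar depth \cite{CFMS} and the angular halfspace depth (see \cite{NL}) are
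\[
\pD(y;\pi)=\inf_{u:\,y\in H_u}\pi\{z\in H_u:\|z\|\ge\|y\|\},\qquad
\aD(y;\Psi)=\inf_{u:\,y\in H_u}\Psi(H_u).
\]
The standardized polar depth is $\pD_s(x;P)=\pD(v(x);\mathcal L(V))$, where $\mathcal L(V)$ is the law of $V$. In terms of the angular measures at finite levels,
\[
\Phi_r(A)=r\,\PP(\|V\|\ge r,\ \theta(V)\in A),\qquad r\ge1,
\]
it satisfies $\|v(x)\|\,\pD_s(x;P)=\aD(v(x);\Phi_{\|v(x)\|})$.

Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, and $\widehat V_{ij}=(n+1)/(n+1-R_{ij})$. The empirical angular measure, normalized as in \cite{CJLSS}, and the depth estimator of \cite{CFMS} are
\[
\hPhi(A)=\frac1k\sum_{i=1}^n\I\{\|\widehat V_i\|\ge t,\ \theta(\widehat V_i)\in A\},\qquad
\XpD(x)=\frac{\aD(\tilde v(x);\hPhi)}{\|\tilde v(x)\|}.
\]
Here $\tilde v(x)=(\tilde v_j(x_j))_{j\le d}\in(0,\infty)^d$ is any estimator of $v(x)$. Its relative error is measured by
\[
h(x)=\max_{j\le d}\big|\log\big(\tilde v_j(x_j)/v_j(x_j)\big)\big|.
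\]

\subsection{Multivariate Extremes}

The vector $V$ is \emph{regularly varying} if $\Phi_r$ converges weakly, as $r\to\infty$, to a finite measure $\Phi$, the \emph{angular measure}. The \emph{exponent measure} $\mu$ is then defined by $\mu\{\|y\|\ge r,\theta(y)\in A\}=\Phi(A)/r$, so that $\pD(y;\mu)=\aD(y;\Phi)/\|y\|$. One has $\int w_j\,d\Phi=1$ for all $j$, and hence $m_\Phi:=\Phi(\Sp)\in[\sqrt d,d]$. We measure the speed of convergence by
\[
b(r)=\sup_{r'\ge r}\ \sup_{u}|\Phi_{r'}(H_u)-\Phi(H_u)|.
\]

\subsection{Rank-Based Estimation of the Angular Measure - Related Works}

Theorem~5.1 in \cite{CFMS} makes three assumptions: $b(r)\to0$; $\Phi\{\min_jw_j\le\tau\}=0$ for some $\tau>0$; and $\Phi\le M\sigma$ for some $M<\infty$. It bounds $\|\tilde v(x)\|\,|\XpD(x)-\pD_s(x;P)|$, at confidence level $1-\delta$, over the points where the relative marginal error is at most $h$. Besides bias terms and a further term depending on $M$, the bound contains a multiple of
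\begin{equation}\label{eq:old}
\frac{\log((d+1)/\delta)}{\sqrt k}\Big(d^{5/4}+\frac{d+\log k}{\sqrt\tau}\Big)+Md^{3/2}h .
\end{equation}
The parameter $\tau$ and the factor $\log k$ come from the concentration inequality for $\hPhi$ in \cite[Theorem~3.1]{CJLSS}. To our knowledge, that inequality is the best finite-sample result available for $\hPhi$ on halfspaces.

For $d=2$, limit laws at rate $\sqrt k$ are proved in \cite{EdHP,ES,LS} under smoothness conditions. Finite-sample bounds of order $k^{-1/2}$ are known in all dimensions for the stable tail dependence function \cite{GSC}, see also \cite{BCEV}, but they concern sets with boundaries parallel to the axes.

We borrow from \cite{EdHP,ES,CJLSS} the idea of framing the random sets created by the ranks between simpler sets. We control the margins with the ratio inequality of \cite{Wellner}, as is done in \cite{GSC} and, for consistency results, in \cite{QZ}. The upper bounds below owe their form to a different choice of framing sets. The lower bounds apply the classical two-point and mixture methods \cite{Tsybakov,IS} to constructions specific to the problem.

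\section{Finite-Sample Guarantees}\label{sec:upper}

\subsection{A Multiplicative Modulus of Continuity}

For $u\in\R^d$ and $a\in\R$, let $u^{(a)}=(u_je^{a\sgn u_j})_{j\le d}$. If $y,y'\in(0,\infty)^d$ satisfy $\max_j|\log(y'_j/y_j)|\le a$, then
\begin{equation}\label{eq:sandwich}
\langle u^{(-a)},y\rangle\le\langle u,y'\rangle\le\langle u^{(a)},y\rangle .
\end{equation}

\begin{definition}[Moduli]
For $a\ge0$ and a finite measure $\Psi$ on $\Sp$, set
\[
\omega_\Psi(a)=\sup_u\Psi(H_{u^{(a)}}\setminus H_u).
\]
The radial modulus and the polar modulus of $P$ at level $t$ are
\[
\varrho(a)=\sup_{r\ge t/2}r\,\PP(r\le\|V\|<re^a),\qquad
\omega(a)=\varrho(a)+\sup_{r\ge t}\omega_{\Phi_r}(a).
\]
\end{definition}

We also put $m=\sup_{r\ge t/2}\Phi_r(\Sp)$. It lies in $[1,2d]$, because $1/r\le\PP(\|V\|\ge r)\le\sum_j\E\min(1,V_j^2/r^2)\le2d/r$.

The sets $H_{u^{(a)}}\cap\Sp$ increase with $a$, and $(u^{(a)})^{(a')}=u^{(a+a')}$. It follows that $\omega_\Psi$ is nondecreasing and subadditive, and so are $\varrho$ and $\omega$. Cutting $[r,\infty)$ at the points $re^{ia}$, $i\ge1$, gives $m(1-e^{-a})\le\varrho(a)$. Thus
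\begin{equation}\label{eq:ma}
ma\le2\varrho(a),\qquad 0\le a\le1.
\end{equation}

\subsection{A Bound for Arbitrary Distributions}

Even with known margins and unlimited data, extrapolating from level $t$ to level $\|v(x)\|$ incurs the bias
\[
\beta(x)=\big|\aD(v(x);\Phi_t)-\aD(v(x);\Phi_{\|v(x)\|})\big|.
\]
Our main result involves no other bias term and does not assume regular variation.

\begin{theorem}[Arbitrary distributions]\label{thm:main}
There are universal constants $c,C$ such that the following holds. Let $P$ have continuous margins, let $\delta\in(0,1)$, and suppose that $\eps:=\sqrt{\log(2d/\delta)/k}\le c$. With probability at least $1-\delta$,
\begin{equation}\label{eq:main1}
\sup_u|\hPhi(H_u)-\Phi_t(H_u)|\le C\Big(\sqrt{\frac{md}k}+\omega(\eps)\Big)
\end{equation}
and, simultaneously for all $\tilde v$ and all $x$ with $h(x)\le1$,
\begin{equation}\label{eq:main2}
\|\tilde v(x)\|\,\big|\XpD(x)-\pD_s(x;P)\big|\le C\Big(\sqrt{\frac{md}k}+\omega\big(\eps+h(x)\big)\Big)+e^{h(x)}\beta(x).
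\end{equation}
\end{theorem}

The bias term is exact. Indeed, the proof also shows that the left-hand side of \eqref{eq:main2} is at least $e^{-h(x)}\beta(x)$ minus the first term on the right. Under regular variation, the bound can be expressed through the limit $\Phi$.

\begin{corollary}[Regularly varying distributions]\label{cor:rv}
In the setting of Theorem~\ref{thm:main}, let $V$ be regularly varying and $k\ge\sqrt d$. With $a=\eps+h(x)$, the right-hand side of \eqref{eq:main2} is at most
\[
C\Big(\sqrt{\frac{m_\Phi d}k}+m_\Phi\,a+\omega_\Phi(a)+b(t/2)+b(\|v(x)\|)\Big).
\]
If $\Phi$ gives no mass to any hyperplane through the origin, then $\omega_\Phi(a)\to0$ as $a\to0$ and $b(r)\to0$ as $r\to\infty$.
\end{corollary}

\begin{remark}[Empirical margins]\label{rem:emp}
Let $1/\tilde v_j$ be the $j$th empirical survival function. On the event of Theorem~\ref{thm:main}, we have $h(x)\le C\eps$ whenever $\max_jv_j(x_j)\le2t$; see Step~1 of its proof. This is free of the factor $\sqrt{\log n}$ in \cite[Proposition~5.2]{CFMS}. For more remote points, any tail estimator of the margins can be inserted in \eqref{eq:main2}.
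\end{remark}

The next two examples are outside the scope of \cite[Theorem~5.1]{CFMS}. In both, the stochastic error is $O(k^{-1/2}+h(x))$.

\begin{example}[Mass near the boundary]
Let $\Phi(A)=\E[\|Z\|\I\{\theta(Z)\in A\}]$, where $\E Z_j=1$ and $(\log Z_j)_{j\le d}$ has a $C^1$ density $f$. Put $g(z)=\|(e^{z_j})_j\|f(z)$. Replacing $u$ with $u^{(a)}$ in $\Phi(H_u)$ amounts to translating $g$ by at most $a$ in each coordinate. Hence $\omega_\Phi(a)\le a\sum_j\int|\partial_jg|$. The sum is finite if $Z$ is nondegenerate lognormal (H\"usler--Reiss model). It is also finite if $Z$ has independent Gamma components (Dirichlet model), or independent Fr\'echet components of shape larger than one (logistic model).
\end{example}

\begin{example}[Mass on the boundary]
Let $X$ have independent components. Then $\Phi$ has a unit atom at each vertex of $\Sp$ and $b(r)\not\to0$, yet Theorem~\ref{thm:main} remains informative. For a diagonal matrix $D$ with entries in $[1,e^a]$, we have $\mathcal L(DV)\le e^{da}\mathcal L(V)$ and $\|DV\|\ge\|V\|$. This gives $\Phi_r(H_{u^{(a)}})\le e^{2da}\Phi_r(H_u)$ and $\PP(\|V\|\ge r)\le e^{da}\PP(\|V\|\ge re^a)$. By subadditivity, $\omega(a)\le3dma$.

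Moreover, $\beta(x)\to0$ as $t,\|v(x)\|\to\infty$, uniformly for $\theta(v(x))$ in a compact subset of the open orthant. Indeed, every $H_u$ meeting such a set contains a neighbourhood of fixed size of some vertex, while $u=(1,-\lambda,\dots,-\lambda)$ with $\lambda>0$ small gives a halfspace containing the whole set and one vertex only. So $\aD(\cdot\,;\Phi_r)\to1$ uniformly on that set.
\end{example}

\subsection{Bounded Densities - The Role of the Dimension}

Suppose that $\Phi\le M\sigma$, which forces $M\ge\sqrt d$. Lemma~\ref{lem:slab} gives $\omega_\Phi(a)\le CM\sqrt d\,a$, so Corollary~\ref{cor:rv} yields a stochastic error of order $M\sqrt d\,(\eps+h(x))$. This can be improved. A typical point of norm $t$ has coordinates of order $t/\sqrt d$, where ranks are more accurate than at level $t$. To take advantage of this, we frame halfspaces by sets of the class
\[
\mathcal Q=\{A(u,\lambda):u,\lambda\in\R^d\},\qquad A(u,\lambda)=\Big\{w\in\Sp:\langle u,w\rangle+\sum_j\lambda_jw_j^2\ge0\Big\}.
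\]
Let $b_2(r)$ be defined as $b(r)$, with $\mathcal Q$ in place of the halfspaces. It plays the role of the bias over framing sets in \cite{CFMS}.

\begin{theorem}[Bounded densities]\label{thm:dim}
In the setting of Corollary~\ref{cor:rv}, suppose that $\Phi\le M\sigma$. Then $b(r)\le b_2(r)\to0$ as $r\to\infty$. With probability at least $1-\delta$, for all $\tilde v$ and all $x$ with $h(x)\le1$,
\[
\|\tilde v(x)\|\,\big|\XpD(x)-\pD_s(x;P)\big|\le CM\Big(d^{1/4}\sqrt{\frac{\log(2/\delta)}k}+\sqrt d\,h(x)\Big)+Cb_2(t/2)+e^{h(x)}\beta(x).
\]
\end{theorem}

When the probability measure $\Phi/m_\Phi$ has a $\sigma$-density bounded by a constant, $M$ is of order $\sqrt d$. At a fixed confidence level, the stochastic error is then $d^{3/4}/\sqrt k+d\,h$. In the same situation, \eqref{eq:old} is at least of order $(d^{5/4}+d^{1/4}\log k)\log(d)/\sqrt k+d^2h$, since $\tau\le d^{-1/2}$.

\section{Minimax Optimality}\label{sec:lower}

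We show that these bounds cannot be improved, even in the absence of bias. Let $\mathcal P$ be the set of distributions with continuous margins for which $\mathcal L(V)$ coincides with an exponent measure on $\{\|y\|\ge t/2\}$. For them $b_2(t/2)=0$, and $\Phi$ is carried by $\{\min_jw_j\ge2/t\}$. They thus satisfy Assumptions~5.1 and~5.2 of \cite{CFMS}.

As in \cite[Theorem~5.1]{CFMS}, the statistician is given an approximation $\tilde v$ of $v$ which is accurate on the test region. Fix $\delta\in(0,1/8]$, $h\in[0,1/2]$ and any $T\ge13nd/\delta$. We take $\tilde v(x)=x$ on the region $[T,\infty)^d$. For a class $\mathcal F$ of angular measures, the \emph{minimax error} $\mathcal R(\mathcal F)$ is the infimum of the numbers $r$ for which some estimator $\widehat D$ satisfies
\[
\PP\Big(\sup_{x\in[T,\infty)^d}\|x\|\,|\widehat D(x)-\pD_s(x;P)|>r\Big)\le\delta
\]
for all $P\in\mathcal P$ such that $\Phi\in\mathcal F$ and $h(x)\le h$ on $[T,\infty)^d$.

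\subsection{Optimality for Every Modulus}

Let $\bar\omega:(0,1]\to(0,1]$ be concave and nondecreasing, with $\bar\omega(1)=1$. Let $\mathcal F(\bar\omega,K)$ be the class of angular measures with $\omega_\Phi\le K\bar\omega$ on $(0,1]$.

\begin{theorem}[Fixed dimension]\label{thm:lowmod}
Let $K\ge C_d$, $k\ge C_d\log(1/\delta)$ and $n\ge C_dk$, with $C_d$ large enough.
\begin{enumerate}
\item Up to factors depending on $d$ and $K$ only,
\[
\mathcal R(\mathcal F(\bar\omega,K))\asymp\bar\omega\Big(h+\sqrt{\log(1/\delta)/k}\Big).
\]
\item Let $d\ge3$ and $x_0=t\one$. There are two distributions in $\mathcal P$, with $\Phi\in\mathcal F(\bar\omega,K)$, with $v(x_0)\in[t/2,2t]^d$, and with marginal tails that are exact power functions above $t/2$, such that any estimator $\widehat D$ satisfies, under one of them,
\[
\PP\Big(t\,|\widehat D-\pD_s(x_0;P)|\ge c_d\,\bar\omega\big(\sqrt{\log(1/\delta)/k}\big)\Big)>\delta .
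\]
\end{enumerate}
\end{theorem}

The second statement concerns a single point within the range of the data, with no side information. By Remark~\ref{rem:emp}, its rate is attained by $\XpD$ with empirical margins.

\begin{remark}[Regularity is needed]
For $\bar\omega(a)=a^\gamma$ with $0<\gamma\le1$, the optimal rate is $h^\gamma+k^{-\gamma/2}$. For $\bar\omega\equiv1$, no estimator is uniformly consistent. A bound of order $h+k^{-1/2}$ valid for all angular measures is therefore impossible.
\end{remark}

\subsection{Optimality in the Dimension}

Let $\mathcal F_M$ be the class of angular measures with $\Phi\le M\sigma$.

\begin{theorem}[Arbitrary dimension]\label{thm:lowdim}
There are universal constants $c,C$ such that, if $M\ge C\sqrt d$, $h\le1/M$, $k\ge C(\sqrt d+\log(1/\delta))$ and $n\ge Cd^2k$, then
\begin{equation}\label{eq:lowdim}
c\Big(\frac{d^{3/4}}{\sqrt k}+M\sqrt d\,h\Big)\le\mathcal R(\mathcal F_M)\le CM\Big(d^{1/4}\sqrt{\frac{\log(1/\delta)}k}+\sqrt d\,h\Big).
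\end{equation}
If moreover $M\ge C_d$, then $\mathcal R(\mathcal F_M)\ge c_d\min\big(1,M\sqrt{\log(1/\delta)/k}\big)$.
\end{theorem}

For $M\asymp\sqrt d$ and fixed $\delta$, the minimax error is thus of order $d^{3/4}/\sqrt k+d\,h$. When $h\ge d^{-1/4}\sqrt{\log(1/\delta)/k}$, as is typical if the margins are estimated from $k$ order statistics, the two sides of \eqref{eq:lowdim} agree up to a universal factor in all five parameters $M,d,k,h,\delta$. For large $d$, the term $d^{3/4}/\sqrt k$ is obtained from distributions with unit Pareto margins, so that knowing the margins would not reduce it.

\section{Conclusion}\label{sec:conc}

The rank-based estimator of the standardized polar depth requires neither a boundary condition nor a density. Its stochastic error is governed by the sensitivity of polar regions to coordinatewise rescaling, and it is minimax optimal in the senses described above.

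Some points remain open. The two sides of \eqref{eq:lowdim} do not match when $d$ is large, $h$ is very small, and $M/\sqrt d$ or $1/\delta$ is unbounded. We do not know whether the second part of Theorem~\ref{thm:lowmod} holds for $d=2$. Finally, as in \cite{CFMS}, rates for the bias terms would require second-order conditions, which we have not considered.

\appendix

\section{Proofs and Intermediate Results}

\subsection{Proofs of Results from Section~\ref{sec:upper}}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $V_i=v(X_i)$ and $N_j(p)=\#\{i:1/V_{ij}\le p\}$. The variables $1/V_{ij}$ are uniform on $(0,1)$, and almost surely $\widehat V_{ij}=(n+1)/N_j(1/V_{ij})$. Put
\[
Z_i=V_i/t,\qquad\widehat Z_i=\frac{k\widehat V_i}{n+1},\qquad\nu_n=\frac1k\sum_{i=1}^n\delta_{Z_i},\qquad\nu=\E\nu_n .
\]
Then $Z_{ij}/\widehat Z_{ij}=N_j(p)/(np)$ at $p=1/(tZ_{ij})$. The measure $\hPhi$ retains observation $i$ if and only if $\|\widehat Z_i\|\ge n/(n+1)$. Also, $\nu\{\|z\|\ge r,\theta(z)\in A\}=\Phi_{rt}(A)/r$.

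\medskip\noindent\textbf{Step 1: the margins.} For $s>0$, define the nondecreasing function
\[
\eta_j(s)=\min\Big(1,\ \sup_{1/(ts)\le p\le1}\Big|\frac{N_j(p)}{np}-1\Big|\Big),
\]
an empty supremum being zero. The ratio inequality \cite[Lemma~1]{Wellner}, which is Chernoff's bound for the reverse martingale $N_j(p)/(np)$, gives
\[
\PP(\eta_j(s)\ge x)\le2e^{-kx^2/(3s)},\qquad x>0 .
\]
Thus $\sqrt{k/s}\,\eta_j(s)$ has sub-Gaussian norm at most $C$. For $a>0$, let
\[
\xi_j(a)=\sqrt{k/a}\,\sup_{s\ge a}(s/a)^{-3/4}\eta_j(s)\le2\sum_{l\ge1}2^{-l/4}\sqrt{k/(2^la)}\,\eta_j(2^la).
\]
The triangle inequality for the sub-Gaussian norm yields $\E\exp(\xi_j(a)^2/C)\le2$. By construction,
\begin{equation}\label{eq:env}
\eta_j(s)\le\xi_j(a)\sqrt{a/k}\,\max(1,s/a)^{3/4},\qquad s>0 .
\end{equation}
For a universal $C_0\ge1$, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:E1}
\max_j\xi_j(1)^2\le C_0^2\log(2d/\delta),\qquad\frac1d\sum_j\xi_j(d^{-1/2})^2\le C_0^2\log(2/\delta).
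\end{equation}
The first bound follows from a union bound, the second from Jensen's and Markov's inequalities. We work on this event from now on.

Set $\kappa=C_0\eps$. We may assume $\kappa\le2^{-8}$, and we have $\kappa\ge1/(n+1)$. By \eqref{eq:env}, $\eta_j(s)\le\kappa\max(1,s)^{3/4}$. The case $s=3$ proves Remark~\ref{rem:emp}, since $\#\{i:X_{ij}>x_j\}$ lies between $N_j(p-)$ and $N_j(p)$ for $p=1/v_j(x_j)$.

Let $L$ be the integer with $1/\kappa\le2^L<2/\kappa$. Whenever $\|Z_i\|<2^L$,
\begin{equation}\label{eq:ratio}
|Z_{ij}/\widehat Z_{ij}-1|\le\eta_j(Z_{ij})\le\kappa\max(1,\|Z_i\|)^{3/4}\le1/2,\qquad j\le d .
\end{equation}

\medskip\noindent\textbf{Step 2: the radius.} Consider the shells $S_l=\{2^l\le\|z\|<2^{l+1}\}$, $0\le l<L$, and the exceptional set
\[
S_*=\{1-2\kappa\le\|z\|<1+2\kappa\}\cup\{\|z\|\ge2^L\}.
\]
We apply \eqref{eq:ratio} in three ranges. If $\|Z_i\|<1-2\kappa$, then $\|\widehat Z_i\|\le\|Z_i\|/(1-\kappa)<1-\kappa\le n/(n+1)$. If $1+2\kappa\le\|Z_i\|<2$, then $\|\widehat Z_i\|\ge\|Z_i\|/(1+2\kappa)\ge1$. If $2\le\|Z_i\|<2^L$, then $\|\widehat Z_i\|\ge4/3$. Hence an observation with $Z_i\notin S_*$ is retained if and only if $Z_i$ lies in one of the shells. By \eqref{eq:ma} and subadditivity,
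\[
\nu(S_*)\le2\varrho(5\kappa)+m\kappa\le C\varrho(\eps).
\]

\medskip\noindent\textbf{Step 3: the empirical process.} We use the Vapnik--Chervonenkis (VC) inequality for rare events \cite[Theorem~A.1]{CJLSS}; see also the proof of \cite[Theorem~1]{GSC}. Consider a pointwise measurable class of VC dimension at most $D$, whose members lie in a set of probability $p$. With probability at least $1-e^{-x}$, frequencies and probabilities differ on this class by at most $C(\sqrt{p(D+x)/n}+x/n)$.

The class $\mathcal Q$ consists of the nonnegativity sets of a linear space of dimension at most $2d$, so its VC dimension is at most $2d$. It is pointwise measurable, as one sees by approximating $(u,\lambda)$ from above by rational vectors. Write $S_l(A)=S_l\cap\theta^{-1}(A)$. Apply the inequality to $\{S_l(A):A\in\mathcal Q\}$ with $x=l+\log(8/\delta)$, and to $\{S_*\}$ with $x=\log(8/\delta)$. Since $\nu(S_l)\le2^{-l}m$ and $\nu(S_*)\le2m$, with probability at least $1-\delta/2$,
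\begin{align*}
|\nu_n-\nu|(S_*)+\sum_{l<L}\sup_{A\in\mathcal Q}|\nu_n-\nu|(S_l(A))
&\le C\sqrt{\frac{m(d+\log(2/\delta))}k}+C\,\frac{L(L+\log(2/\delta))}k\\
&\le C\Big(\sqrt{md/k}+\varrho(\eps)\Big),
\end{align*}
where $|\nu_n-\nu|(S)$ stands for $|\nu_n(S)-\nu(S)|$. The last line uses $L(L+\log(2/\delta))/k\le C\eps^2\log^2(1/\eps)\le C\eps$, together with $m\ge1$ and \eqref{eq:ma}.

\medskip\noindent\textbf{Step 4: framing.} Fix $u$. We say that sets $A_l^\pm\in\mathcal Q$, $l<L$, \emph{frame} $H_u$ if $A_l^-\subset H_u\cap\Sp\subset A_l^+$ and if, for each $i$ with $Z_i\in S_l$,
\[
\theta(Z_i)\in A_l^-\ \Longrightarrow\ \widehat Z_i\in H_u\ \Longrightarrow\ \theta(Z_i)\in A_l^+ .
\]
These sets may depend on the data. By Step~2,
\[
\sum_{l<L}\nu_n(S_l(A_l^-))-\nu_n(S_*)\le\hPhi(H_u)\le\sum_{l<L}\nu_n(S_l(A_l^+))+\nu_n(S_*).
\]
The same inequalities hold with $\Phi_t$ and $\nu$ in place of $\hPhi$ and $\nu_n$. Steps~2 and~3 therefore give
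\begin{equation}\label{eq:frame}
|\hPhi(H_u)-\Phi_t(H_u)|\le\sum_{l<L}2^{-l}\Phi_{2^lt}(A_l^+\setminus A_l^-)+C\Big(\sqrt{md/k}+\varrho(\eps)\Big).
\end{equation}
If $Z_i\in S_l$, then \eqref{eq:ratio} implies $|\log(\widehat Z_{ij}/Z_{ij})|\le a_l:=4\kappa2^{3l/4}$ for all $j$. By \eqref{eq:sandwich}, the sets $A_l^\pm=H_{u^{(\pm a_l)}}\cap\Sp$ frame $H_u$. For this choice, the sum in \eqref{eq:frame} is at most
\[
\sum_l2^{-l}\omega(2a_l)\le\sum_l2^{-l}(1+2a_l/\eps)\,\omega(\eps)\le C\omega(\eps).
\]
This proves \eqref{eq:main1}.

\medskip\noindent\textbf{Step 5: the depth.} Let $\Delta$ be the left-hand side of \eqref{eq:main1}. Put $y=v(x)$, $\tilde y=\tilde v(x)$, $h=h(x)$ and $\rho=\|\tilde y\|/\|y\|\in[e^{-h},e^h]$. The quantity $\|\tilde y\|(\XpD(x)-\pD_s(x;P))$ equals
\[
\big[\aD(\tilde y;\hPhi)-\aD(y;\Phi_t)\big]+(1-\rho)\,\aD(y;\Phi_t)+\rho\big[\aD(y;\Phi_t)-\aD(y;\Phi_{\|y\|})\big].
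\]
By \eqref{eq:sandwich}, if $H_u$ contains one of $y,\tilde y$, then $H_{u^{(a)}}$ contains the other for $a=h$. The first term is therefore at most $\Delta+\omega_{\Phi_t}(h)$ in absolute value. The second is at most $2hm\le4\varrho(h)$, and the third has absolute value $\rho\beta(x)$. Thus
\begin{equation}\label{eq:depth}
\Big|\,\|\tilde y\|\,|\XpD(x)-\pD_s(x;P)|-\rho\beta(x)\Big|\le\Delta+4\omega(h),
\end{equation}
and \eqref{eq:main2} follows. \qed

\subsubsection{Proof of Corollary~\ref{cor:rv}}

Write $b=b(t/2)$. We have $r\,\PP(r\le\|V\|<re^a)=\Phi_r(\Sp)-e^{-a}\Phi_{re^a}(\Sp)$, whence
\begin{equation}\label{eq:tolimit}
\varrho(a)\le m_\Phi a+2b,\qquad\omega(a)\le m_\Phi a+\omega_\Phi(a)+4b,\qquad\sqrt{md/k}\le2\sqrt{m_\Phi d/k}+b .
\end{equation}
The last inequality uses $m\le m_\Phi+b$, $\sqrt{bd/k}\le b+d/k$ and $d/k\le\sqrt d\le m_\Phi$. Since $\beta(x)\le b+b(\|v(x)\|)$, the bound follows.

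For the limits, let $(u_i,\lambda_i)\to(u,\lambda)$, where $\langle u,w\rangle+\sum_j\lambda_jw_j^2\ne0$ for $\Phi$-almost all $w$. By the extended continuous mapping theorem, $\Psi_i(A(u_i,\lambda_i))\to\Phi(A(u,\lambda))$ whenever $\Psi_i\to\Phi$ weakly. Apply this with $\lambda_i=0$, along convergent subsequences of unit vectors $u_i$, to $\Psi_i=\Phi_{r_i}$ and to $\Psi_i=\Phi$. We obtain $b(r)\to0$. Since $u_i^{(a_i)}\to u$ when $a_i\to0$, we also obtain $\omega_\Phi(a)\to0$. \qed

\subsubsection{Proof of Theorem~\ref{thm:dim}}

If $(u,\lambda)\ne0$, the function $\langle u,w\rangle+\sum_j\lambda_jw_j^2$ is analytic and not identically zero on the sphere, so its zero set is $\sigma$-null. The compactness argument just given shows that $b_2(r)\to0$.

We stay on the events of Steps~1 and~3 and change the framing sets. Let $\|u\|=1$, which is no restriction because $H_0$ and $H_\one$ both contain $\Sp$. Write $\xi_j=\xi_j(d^{-1/2})$. If $Z_i=rw\in S_l$ with $w\in\Sp$, then \eqref{eq:env} gives
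\[
\eta_j(rw_j)\le\xi_j\,d^{-1/4}k^{-1/2}r^{3/4}\max(1,\sqrt d\,w_j).
\]
We have $w_j\max(1,\sqrt d\,w_j)\le d^{-1/2}(\|w\|^2+dw_j^2)$. By \eqref{eq:ratio},
\[
\frac{|\langle u,\widehat Z_i-Z_i\rangle|}r\le2\sum_j|u_j|w_j\eta_j(rw_j)\le\frac{4\cdot2^{3l/4}}{d^{3/4}\sqrt k}\sum_j|u_j|\xi_j\big(\|w\|^2+dw_j^2\big)=:\sum_j\lambda_{lj}w_j^2 .
\]
The vector $\lambda_l$ has nonnegative entries and does not depend on $i$. Hence the sets $A_l^\pm=A(u,\pm\lambda_l)$ frame $H_u$. By the Cauchy--Schwarz inequality and \eqref{eq:E1},
\[
\sum_j\lambda_{lj}=\frac{8\cdot2^{3l/4}d^{1/4}}{\sqrt k}\sum_j|u_j|\xi_j\le C\,2^{3l/4}d^{3/4}\sqrt{\frac{\log(2/\delta)}k}.
\]
Lemma~\ref{lem:slab} then yields
\[
\Phi_{2^lt}(A_l^+\setminus A_l^-)\le CM2^{3l/4}d^{1/4}\sqrt{\log(2/\delta)/k}+2b_2(t).
\]
Insert this in \eqref{eq:frame} and use \eqref{eq:tolimit}. Since $\sqrt d\le m_\Phi\le M$, both $\sqrt{m_\Phi d/k}$ and $m_\Phi\eps$ are at most $CMd^{1/4}\sqrt{\log(2/\delta)/k}$. So
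\[
\Delta\le CMd^{1/4}\sqrt{\log(2/\delta)/k}+Cb_2(t/2).
\]
Finally, $\omega(h)\le CM\sqrt d\,h+4b(t/2)$ by \eqref{eq:tolimit} and Lemma~\ref{lem:slab}. We conclude with \eqref{eq:depth}. \qed

\subsection{Proofs of Results from Section~\ref{sec:lower}}

The upper bounds follow from Corollary~\ref{cor:rv} and Theorem~\ref{thm:dim}, using subadditivity and $\bar\omega(a)\ge a$. All bias terms vanish, because $\|v(x)\|\ge t/2$ on the test region.

For the lower bounds we use the usual reduction to testing. Suppose that the weighted depth function of a null distribution is at uniform distance at least $r$ from that of each alternative. Suppose also that the two error probabilities of any test sum to more than $2\delta$. Then the minimax error is at least $r/2$. Each term of a lower bound may be treated separately, and the terms in $h$ need only be treated for $h>0$.

\subsubsection{Proof of Theorem~\ref{thm:lowmod}}

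In this proof, constants may depend on $d$. We place a mass $q$ in a thin slab through the test direction. A perturbation too small to be detected then moves the whole slab out of a halfspace containing the test point.

\medskip\noindent\textbf{Step 1: a family in $\mathcal P$.} Let $B=\{z:z-\one\perp\one,\ \|z-\one\|\le1/2\}\subset[1/2,3/2]^d$ and $p=20\sqrt d/t\le1$. Given a law $Q'$ on $B$ and $\alpha\in[1/2,1]$, define $P_{Q',\alpha}$ as follows. With probability $1-p$, $X$ is uniform on $[-1,0]^d$. With probability $p$, $X=ZY^{1/\alpha}/p$, where $Z\sim Q'$ and $Y$ is an independent unit Pareto variable.

Put $e_j=\E Z_j^\alpha\in[1/2,3/2]$ and $\psi(z)=(z_j^\alpha/e_j)_{j\le d}\in(0,3]^d$. Then
\[
v_j(x_j)=(px_j)^\alpha/(pe_j)\qquad\text{for }x_j\ge3/(2p).
\]
On the second branch, $V=Y\psi(Z)/p$ as soon as $Y\ge3$. In every other case all coordinates of $V$ are at most $9/p$, and so are those of $r\psi(Z)$ for $r\le3/p$. Since $9\sqrt d/p<t/2$, it follows that $P_{Q',\alpha}\in\mathcal P$, with angular measure
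\[
\Phi'(A)=\E\big[\|\psi(Z)\|\,\I\{\theta(\psi(Z))\in A\}\big].
\]

\medskip\noindent\textbf{Step 2: three pairs of hypotheses.} Let $\gamma>0$ be small and $0<q\le1/2$. Let $Q_0$ and $Q_1$ be the uniform laws on $B$ and on a set $S\subset B$ specified below. This set is symmetric about $\one$ and satisfies $Q_0(S)\ge c\gamma$. Put $Q=(1-q)Q_0+qQ_1$.

The null distribution is $P=P_{Q,1}$, for which $e_j=1$. Denote its exponent measure by $\mu$, and that of the alternative $P'$ by $\mu'$. The test point is $x=r\one$. We have $v(x)=r\one$ under $P$, and we write $v(x)=ry'$ under $P'$. In each case we exhibit a halfspace through the origin that contains $y'$, and whose preimage $J\subset B$ under the map $\psi$ of the alternative satisfies
\begin{equation}\label{eq:J}
J\cap S=\emptyset\quad\text{and}\quad J\subset H_u\ \text{ for some nonzero }u\perp\one .
\end{equation}
Below, $c_0$ is a small enough constant.

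\begin{itemize}
\item[(a)] Let $S=\{z\in B:|z_1-z_2|\le c_0\gamma\}$ and $r=T$. Obtain $P'$ from $P$ by Lemma~\ref{lem:far} with $\lambda=(e^{-\gamma},1,\dots,1)$. Then $\mu'=\mu$, $y'=(e^\gamma,1,\dots,1)$, and $h(\cdot)=\gamma$ on the test region. Take $J=\{z_1\ge e^\gamma z_2\}$ and $u=(1,-1,0,\dots,0)$.

\item[(b)] Keep $S$, $r$ and $u$. Let $Q'$ have density $1+\gamma\sgn(z_1-z_2)$ with respect to $Q$. Then $|e_j-1|\le\gamma$, and
\[
e_1-e_2=\gamma\,\E_Q|Z_1-Z_2|\ge\tfrac\gamma2\,\E_{Q_0}|Z_1-Z_2|.
\]
Obtain $P'$ from $P_{Q',1}$ by Lemma~\ref{lem:far} with $\lambda_j=1/e_j$. Then $y'=\one$, and $h(\cdot)=0$ on the test region. The halfspace $H_u$ has preimage $J=\{z_1/e_1\ge z_2/e_2\}$.

\item[(c)] For $d\ge3$, let $u=(1,1,-2,0,\dots,0)$, $r=t$, and
\[
S=\{z\in B:|z_1-z_2|\ge1/4,\ |\langle u,z\rangle|\le c_0\gamma\}.
\]
Let $P'=P_{Q,\alpha}$ with $\alpha=1-\gamma$. Then $y'_j=(20\sqrt d)^{-\gamma}/e_j$. The halfspace with normal $(e_ju_j)_j$ contains $y'$ and has preimage $J=\{z_1^\alpha+z_2^\alpha\ge2z_3^\alpha\}$. Concavity of $s\mapsto s^\alpha$ gives $J\subset H_u$. The second derivative of this function is at most $-\gamma/4$ on $[1/2,3/2]$. On $S$ we thus have $z_1^\alpha+z_2^\alpha-2z_3^\alpha\le-\gamma/256+2c_0\gamma<0$.
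\end{itemize}

\medskip\noindent\textbf{Step 3: separation.} A halfspace containing $\one$ contains $z$ or $2\one-z$. For $z\in B$, these two points have the same norm, which is at least $\sqrt d$. With $D_0=\E_{Q_0}\|Z\|/(2\sqrt d)\le1$, we get
\[
\pD(\one;\mu)\ge(1-q)D_0+q/2 .
\]
In all three cases, $y'_j$, $\psi_j(z)/z_j$ and the density of the law of $Z$ with respect to $Q$ are $1+O(\gamma)$. By \eqref{eq:J} and the symmetry of $Q_0$,
\[
\pD(y';\mu')\le(1+C\gamma)(1-q)\frac{\E_{Q_0}[\|Z\|\I\{Z\in H_u\}]}{\sqrt d}\le(1-q)D_0+C\gamma .
\]
Hence there is $K_0\ge1$ such that
\begin{equation}\label{eq:gap}
r\,|\pD_s(x;P)-\pD_s(x;P')|\ge q/4\qquad\text{whenever }K_0\gamma\le q\le1/2 .
\end{equation}

\medskip\noindent\textbf{Step 4: regularity.} The map $\theta\circ\psi$ on $B$ has the inverse $w\mapsto d\,((e_jw_j)^{1/\alpha})_j/\sum_j(e_jw_j)^{1/\alpha}$, and is bi-Lipschitz with constants depending on $d$ only. The part of $\Phi'$ coming from $Q_0$ is therefore at most $C\sigma$. The part coming from $Q_1$ is at most $C(q/\gamma)\sigma$ and has mass at most $Cq$. By Lemma~\ref{lem:slab}, all the angular measures above satisfy
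\begin{equation}\label{eq:reg}
\Phi'\le C(1+q/\gamma)\,\sigma,\qquad\omega_{\Phi'}(a)\le C\big(a+q\min(1,a/\gamma)\big).
\end{equation}
Let $\gamma\le1/(2K_0)$ and $q=\min(K_0\bar\omega(\gamma),1/2)$. Then \eqref{eq:gap} applies and $q\ge\bar\omega(\gamma)/2$. Concavity and monotonicity give $\bar\omega(\gamma)\min(1,a/\gamma)\le\bar\omega(a)$. So all the angular measures belong to $\mathcal F(\bar\omega,K)$ when $K\ge C_d$.

\medskip\noindent\textbf{Step 5: testing.} Let $\gamma_0$ be a small constant. In case (a), take $\gamma=\gamma_0h$. The laws of the two samples are at total variation distance less than $\delta$, so the error probabilities of any test sum to more than $1-\delta>2\delta$.

In cases (b) and (c), take $\gamma=\gamma_0\sqrt{\log(1/\delta)/k}$. By the data processing inequality, the Kullback--Leibler divergences satisfy
\[
\mathrm{KL}(P_{Q',1}\,|\,P)\le p\gamma^2,\qquad\mathrm{KL}(P_{Q,\alpha}\,|\,P)\le p(\log\alpha+1/\alpha-1)\le2p\gamma^2 .
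\]
Hence $n\,\mathrm{KL}\le\frac18\log(1/\delta)$. By the Bretagnolle--Huber inequality \cite[Lemma~2.6]{Tsybakov}, the error probabilities sum to at least $\frac12e^{-n\mathrm{KL}}\ge\frac12\delta^{1/8}\ge3\delta$. The modification made in case (b) lowers this sum by less than $\delta$.

Since $\bar\omega(\gamma_0a)\ge\gamma_0\bar\omega(a)$ and $\bar\omega$ is subadditive, cases (a) and (b) prove the first statement. Case (c) proves the second. \qed

\subsubsection{Proof of Theorem~\ref{thm:lowdim}}

The last assertion follows from case (b) above with $q=\min(c_dM\gamma,1/2)$, by \eqref{eq:gap} and \eqref{eq:reg}. It also gives the term $d^{3/4}/\sqrt k$ for $d$ below any given universal constant.

From now on constants are universal again. Let $G$ have $d$ independent standard half-normal coordinates, so that $\theta(G)\sim\sigma$. Put $N=\lfloor d/2\rfloor$.

\medskip\noindent\textbf{The term $d^{3/4}/\sqrt k$, for large $d$.} We perturb only the order of the coordinates within consecutive pairs. For $z\in\R^d$, let $s(z)=(\sgn(z_{2i-1}-z_{2i}))_{i\le N}$. The vector $s(G)$ is uniform on $\{-1,1\}^N$, and it is independent of the unordered pairs together with any unpaired coordinate. For a function $f$ on $\{-1,1\}^N$, we write $\E f$ for its average, and $f\Psi$ for the measure with density $f\circ s$ with respect to $\Psi$.

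\smallskip\emph{A tilt that raises the depth.} Let $L_\gamma(s)=\prod_i(1+\gamma s_i)$, where $\gamma=\gamma_1/\sqrt N$ and the constant $\gamma_1$ is chosen below. For large $d$ we have $\gamma\le1/2$. Under the tilt $L_\gamma$, the mean of $G$ is
\[
y=g\one+\gamma g'u_0\in(0,\infty)^d,\qquad g=\E G_1,\quad g'=\tfrac12\E|G_1-G_2|<g .
\]
Here $u_0=(1,-1,\dots,1,-1)$, completed by a zero if $d$ is odd.

Under the tilt the pairs remain independent, and the density of each is multiplied by a factor in $[1/2,3/2]$. For a unit vector $u$, the centred variable $W=\langle u,G-y\rangle$ thus has $\E W^2\ge c$ and $\E W^4\le C$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\PP(W\ge0)\ge\frac{(\E|W|)^2}{4\E W^2}\ge\frac{(\E W^2)^2}{4\E W^4}.
\]
So there is $c_1\in(0,1/16]$, not depending on $\gamma_1$, with $\aD(y;L_\gamma\sigma)\ge16c_1$.

Now let $u=u_0-\frac{2N\gamma g'}{dg}\one$, which is orthogonal to $y$. Without the tilt, $\langle u,G\rangle$ has mean $-2\gamma_1g'\sqrt N$ and variance at most $\|u\|^2\le6N$. By Chebyshev's inequality, we can fix $\gamma_1$ so that $\aD(y;\sigma)\le c_1$.

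\smallskip\emph{Making the tilt bounded and even.} Let $\mathcal T$ be the noise operator with parameter $1/2$ \cite[Chapter~2]{OD}. It is a Markov operator that multiplies the Walsh coefficients of degree $\ell$ by $2^{-\ell}$. In particular, $\mathcal TL_{2\gamma}=L_\gamma$. Put
\[
\Lambda=e^{4\gamma_1^2}/c_1,\qquad F=\mathcal T\min(L_{2\gamma},\Lambda),\qquad f(s)=\frac{F(s)+F(-s)}{2\,\E F}.
\]
Then $0\le F\le\min(L_\gamma,\Lambda)$ and $\E(L_\gamma-F)\le\E L_{2\gamma}^2/\Lambda\le c_1$. The function $f$ is even and permutation invariant, has mean one, and satisfies $F/2\le f\le2\Lambda$. Its Walsh coefficients satisfy
\begin{equation}\label{eq:walsh}
\sum_{|I|=1}\widehat f(I)^2=0,\qquad\sum_{|I|=\ell}\widehat f(I)^2\le4\Lambda^24^{-\ell}.
\end{equation}

\smallskip\emph{The hypotheses.} By Lemma~\ref{lem:slab}, $\sigma\{w_j\le x\}\le C\sqrt d\,x$. The set $O=\{\min_jw_j\ge cd^{-3/2}\}$ therefore has $\sigma(O^c)\le c_1$ for small $c$. Let $\Phi_0=M_0\,\sigma(\cdot\cap O)$, with $M_0$ such that $\int w_j\,d\Phi_0=1$ for all $j$. The same estimate gives $M_0\le C\sqrt d$, and $M_0\ge\Phi_0(\Sp)\ge\sqrt d$. As $O$ is permutation invariant, $(L_\gamma\sigma)(O^c)=\sigma(O^c)$. Hence
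\begin{equation}\label{eq:gap2}
\aD(y;f\Phi_0)\ge\tfrac12M_0(16c_1-c_1-c_1)=7c_1M_0,\qquad\aD(y;\Phi_0)\le c_1M_0 .
\end{equation}
Let $P_0$ be the distribution associated with $\Phi_0$ by Lemma~\ref{lem:complete}. For $\zeta\in\{-1,1\}^N$ and $\eta\in(0,1]$, put $f_\zeta(s)=1-\eta+\eta f(\zeta s)$, with coordinatewise products. Let $P_\zeta$ have $P_0$-density $f_\zeta(s(z))$ on $\{\|z\|\ge t/2\}$ and $1$ elsewhere.

Since $f_\zeta$ is even with mean one, each single sign remains uniform and independent of the unordered pairs, whose law is unchanged. So $P_\zeta$ has unit Pareto margins. It belongs to $\mathcal P$, with angular measure $f_\zeta\Phi_0\le2\Lambda M_0\sigma\le M\sigma$.

Let $y_\zeta$ be obtained from $y$ by swapping the pairs with $\zeta_i=-1$. The depth is an infimum of linear functions of the measure, so \eqref{eq:gap2} gives
\[
\aD(y_\zeta;f_\zeta\Phi_0)-\aD(y_\zeta;\Phi_0)\ge6c_1\eta M_0 .
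\]
At large multiples of $y_\zeta$, the weighted depths of $P_\zeta$ and $P_0$ thus differ by at least $6c_1\eta\sqrt d$.

\smallskip\emph{Testing.} Let $\chi^2$ be the chi-square divergence of the uniform mixture of the $P_\zeta^{\otimes n}$ from $P_0^{\otimes n}$. Put $\pi_0=P_0\{\|z\|\ge t/2\}\le2M_0/t$. For $\zeta$ uniform on $\{-1,1\}^N$,
\[
1+\chi^2=\E\big(1+\pi_0\eta^2\Gamma(\zeta)\big)^n,\qquad\Gamma(\zeta)=\sum_{I\ne\emptyset}\widehat f(I)^2\prod_{i\in I}\zeta_i .
\]
The quantity raised to the power $n$ is nonnegative, being the inner product of two densities.

Let $\bar\zeta=N^{-1}\sum_i\zeta_i$. The average of $\prod_{i\in I}\zeta_i$ over $|I|=\ell$ differs from $\bar\zeta^{\,\ell}$ by at most $\ell^2/N$, because $\ell$ indices drawn with replacement are distinct with probability at least $1-\ell^2/(2N)$. Since $\widehat f(I)$ depends on $|I|$ only, \eqref{eq:walsh} yields $\Gamma(\zeta)\le C(\bar\zeta^{\,2}+1/N)$.

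Take $\eta=c\,d^{1/4}/\sqrt k$ with $c$ small. As $n\pi_0\le Ck\sqrt d$ and $\sqrt N\bar\zeta$ is $1$-sub-Gaussian,
\[
1+\chi^2\le\E\exp\big((N\bar\zeta^{\,2}+1)/8\big)\le e^{1/8}(3/4)^{-1/2}<2 .
\]
The total variation distance is then below $1/2$, and the error probabilities of any test sum to more than $1/2>2\delta$. Hence $\mathcal R(\mathcal F_M)\ge3c_1\eta\sqrt d\ge c\,d^{3/4}/\sqrt k$.

\medskip\noindent\textbf{The term $M\sqrt d\,h$, for all $d$.} Let $\Sigma_o$ and $\Sigma_e$ denote the sums of the odd and of the even coordinates among the first $2N$. Fix $\rho\in(0,1]$. The variable $W=(\Sigma_o(G)-\Sigma_e(G))/\sqrt{2N}$ is symmetric and log-concave, with variance at most one. So $\PP(|W|\le\rho)\ge\frac\rho2\PP(|W|\le2)\ge3\rho/8$.

By \eqref{eq:tilt} below, $\E[G_j^4\mid|W|\le\rho]\le32$. Given $G_j$, the variable $W$ is log-concave with variance at least $1/6$, hence has a density bounded by $\sqrt6$. Thus $\PP(G_j\le x\mid|W|\le\rho)\le Cx$. Consider the convex set
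\[
\mathcal K=\Big\{z\in\R^{2N}:|\Sigma_o-\Sigma_e|\le\rho\sqrt{2N},\ \min(\Sigma_o,\Sigma_e)\ge c_2N,\ \min_jz_j\ge\frac{c_2}N,\ \|z\|^2\le\frac N{c_2}\Big\}.
\]
If a sum of $N$ nonnegative terms is below $c_2N$, then at least half of them are below $2c_2$. Markov's inequality and a union bound therefore give $\PP((G_1,\dots,G_{2N})\in\mathcal K)\ge\rho/4$ for a small universal $c_2$.

Let $(Z_1,\dots,Z_{2N})$ have the law of $(G_1,\dots,G_{2N})$ conditioned on $\mathcal K$. This set is invariant under a transitive group of permutations, so the $Z_j$ have a common mean $\bar z\in[c_2,c_2^{-1/2}]$. If $d$ is odd, add an independent $Z_d$, distributed as $G_d$ conditioned on $[x,x+\bar z/2]$. By continuity, $x\in[\bar z/2,\bar z]$ can be chosen so that $\E Z_d=\bar z$.

The vector $Z$ is log-concave with mean $\bar z\one$. It satisfies $\mathcal L(Z)\le(C/\rho)\mathcal L(G)$, $c\sqrt d\le\|Z\|\le C\sqrt d$ and $\min_jZ_j\ge c/d$. Hence Lemma~\ref{lem:complete} applies to
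\[
\Phi(A)=\E\big[\|Z\|\I\{\theta(Z)\in A\}\big]/\bar z\le C_1\sqrt d\,\sigma(A)/\rho .
\]
Choose $\rho=C_1\sqrt d/M$, so that $\Phi\in\mathcal F_M$. Let $P$ be the resulting distribution and $\mu$ its exponent measure.

A closed halfspace containing the mean of a log-concave law has probability at least $1/e$ \cite[Lemma~5.4]{LV}. So $\pD(\one;\mu)\ge c$. Let $y(a)$ have coordinates $e^a$ at the odd indices below $2N$, and $1$ elsewhere. The halfspace $\{\Sigma_o\ge e^a\Sigma_e\}$ contains $y(a)$, and it misses $\mathcal K$ once $ac_2N>\rho\sqrt{2N}$. Thus $\pD(y(a_0);\mu)=0$ for some $a_0=C/M\ge h$.

Split $[0,a_0]$ into $\lceil a_0/h\rceil$ equal intervals. One of them, $[a,a']$, satisfies
\[
|\pD(y(a);\mu)-\pD(y(a');\mu)|\ge cMh .
\]
Obtain $P'$ from $P$ by Lemma~\ref{lem:far} with $\lambda_j=y_j(a)/y_j(a')\in[e^{-h},1]$. At $x=Ty(a)$, the weighted depths of $P$ and $P'$ differ by at least $cMh\|y(a)\|\ge cM\sqrt d\,h$. The laws of the two samples are at total variation distance less than $\delta$, which completes the proof. \qed

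\section{Auxiliary Lemmas}

For constant $\lambda$, the first lemma improves the slab estimate used in \cite{CFMS} by a factor $d$.

\begin{lemma}[Slabs of variable width]\label{lem:slab}
For every unit vector $u$ and every $\lambda\in[0,\infty)^d$,
\[
\sigma\Big\{w:|\langle u,w\rangle|\le\sum_j\lambda_jw_j^2\Big\}\le\frac C{\sqrt d}\sum_j\lambda_j .
\]
In particular, $\sigma\{|\langle u,w\rangle|\le x\}\le C\sqrt d\,x$, and $\omega_\Psi(a)\le CM\sqrt d\,a$ whenever $\Psi\le M\sigma$.
\end{lemma}

\begin{proof}
Let $G$ have independent standard half-normal coordinates. Under its own law, and under that law tilted by $G_j^4/3$, the coordinates are independent and log-concave with variances at least $1/3$. Indeed, a half-normal variable has variance $1-2/\pi$, and a chi variable with five degrees of freedom has variance $5-128/(9\pi)$.

Under either law, $\langle u,G\rangle$ is thus log-concave with variance at least $1/3$. A log-concave density with variance $s^2$ is bounded by $1/s$ \cite[Lemma~5.5]{LV}. For all $x>0$, we get
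\begin{equation}\label{eq:tilt}
\PP(|\langle u,G\rangle|\le x)\le4x,\qquad\E\big[G_j^4\,\I\{|\langle u,G\rangle|\le x\}\big]\le12x .
\end{equation}
We may assume $\lambda\ne0$. Put $Y=\sum_j\lambda_jG_j^2/\sum_j\lambda_j$. By Jensen's inequality, $\E[Y^2\I\{|\langle u,G\rangle|\le x\}]\le12x$. Splitting according to $Y\le1$ or $2^i<Y\le2^{i+1}$ gives
\[
\PP(|\langle u,G\rangle|\le xY)\le4x+\sum_{i\ge0}4^{-i}\cdot12\cdot2^{i+1}x=52x .
\]
The angle $\theta(G)\sim\sigma$ is independent of $\|G\|$, and $\PP(\|G\|^2\ge d/2)\ge1/12$ by the Paley--Zygmund inequality. If $\theta(G)$ lies in the set of the statement and $\|G\|^2\ge d/2$, then $|\langle u,G\rangle|\le xY$ with $x=\sqrt{2/d}\,\sum_j\lambda_j$. That set therefore has measure at most $12\cdot52\,x$.

The second claim is the case $\lambda=x\one$. For the third, if $a\le1$ and $w\in\Sp\cap H_{u^{(a)}}\setminus H_u$, then $|\langle u,w\rangle|\le\|u^{(a)}-u\|\le2a$. Subadditivity covers $a>1$.
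\end{proof}

\begin{lemma}[Completing a tail]\label{lem:complete}
Let $\Phi$ be a finite measure on $\{w\in\Sp:\min_jw_j\ge\tau\}$ with $\int w_j\,d\Phi=1$ for all $j$. If $t\ge2\sqrt d/\tau$, then some $P\in\mathcal P$ with unit Pareto margins has angular measure $\Phi$.
\end{lemma}

\begin{proof}
Let $r_0=t/(2\sqrt d)\ge1/\tau$. The restriction of the exponent measure to $\{\|y\|\ge r_0\}$ is carried by $[1,\infty)^d$. Each of its margins is dominated by the unit Pareto law and agrees with it on $[r_0,\infty)$. The $d$ differences are measures on $[1,r_0)$ with the same mass. Add any coupling of them to the restriction. The added measure is carried by $\{\|y\|<t/2\}$, and the sum has unit Pareto margins.
\end{proof}

\begin{lemma}[Changing the margins far from the data]\label{lem:far}
Suppose that under $P$ we have $v_j(x_j)=x_j/e_j$ for $x_j\ge T/8$, where $e_j\le3/2$. For every $\lambda\in[1/2,2]^d$, there is a distribution $P'$ with continuous margins and the same law of $V$, under which $v_j(x_j)=x_j/(\lambda_je_j)$ for $x_j\ge T$. The laws of samples of size $n$ from $P$ and $P'$ are at total variation distance at most $12nd/T<\delta$.
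\end{lemma}

\begin{proof}
Apply to the $j$th coordinate an increasing homeomorphism of $\R$ that equals the identity below $T/8$ and $x\mapsto\lambda_jx$ above $T/2$. This leaves $V$ unchanged and gives the stated margins. The sample is altered only if one of its $nd$ entries exceeds $T/8$. Each entry does so with probability at most $12/T$.
\end{proof}

\end{document}
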